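\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\kk}{\mf{k}}
\newcommand{\p}{\mf{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
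\newtheorem*{example}{Example}

\title{Iterated twisting functors and simple Gelfand--Tsetlin modules\\
over semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compose twisting functors along a descending chain of reductive subalgebras of maximal rank in a complex semisimple Lie algebra. Applied to generalized Verma modules, these compositions give cyclic modules with finite multiplicities for the commutative algebra $\Gamma$ generated by a Cartan subalgebra and the centers attached to the chain, and we compute the multiplicities. For the twistings of Verma modules we prove a necessary and sufficient condition for simplicity, show that the simple ones are determined by their multiplicities, and decide on which of these $\Gamma$ is diagonalizable. A single twisting gives the modules $W^\g_\p(\lambda,\alpha)$ of Futorny and K\v{r}i\v{z}ka. For all $\p$, $\lambda$ and $\alpha$ we determine when they are simple and when $\Gamma_\alpha$ is diagonalizable on them. In particular, both properties hold generically, as these authors expected.
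\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A weight module with infinite-dimensional weight spaces can often be studied through a commutative subalgebra of the enveloping algebra which is larger than $U(\h)$. In type $A$ this leads to the \emph{Gelfand--Tsetlin modules} of \cite{DFO}. The simple ones were described explicitly for $\mf{sl}(3)$ in \cite{FGR} and classified in general in \cite{KTWWY}, \cite{We}. Much less is known in other types.

Futorny and K\v{r}i\v{z}ka \cite{FK1}, \cite{FK2} constructed such modules for every complex semisimple Lie algebra $\g$. They use the \emph{twisting functor} $T_\alpha$ of a positive root $\alpha$. It is based on the localization of Deodhar \cite{De} and Mathieu \cite{Ma}, and for simple roots it is essentially the functor studied in \cite{Ar}, \cite{AL}, \cite{AS}. By the main theorem of \cite{FK2}, the twisting $W^\g_\p(\lambda,\alpha)=T_\alpha(M^\g_\p(\lambda))$ of a generalized Verma module is cyclic and has finite multiplicities for the algebra $\Gamma_\alpha$ generated by the Cartan subalgebra $\h$ and the Casimir element of $\alpha$. These modules were later applied to affine vertex algebras \cite{FK3}, \cite{FMK}. Their simplicity and the diagonalizability of $\Gamma_\alpha$ were examined in \cite{FK1} for the maximal root of $\mf{sl}(3)$. In \cite{FK2} both properties are expected to hold generically for all $\g$, $\p$ and $\alpha$, and we are not aware of a proof in the literature.

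The aim of this paper is to extend the theorem of \cite{FK2} from one root to a sequence of roots, and to replace the expected generic statements by exact criteria. The sequence is recorded by a \emph{twisting datum} $\bt$. Starting from $\g$ with its positive roots $\Delta^+$, we repeatedly either pass to a smaller reductive subalgebra containing $\h$, or \emph{flip} a root of $\Delta^+$ which is simple in the current positive system, that is, replace it by its negative. Let $\beta_1,\dots,\beta_l$ be the flipped roots and let $\Psi$ be obtained from $\Delta^+$ by changing their signs. Let $\Gamma_\bt$ be generated by $\h$ and the centers of the enveloping algebras of all subalgebras that occur. We prove that
\[
 W^\g_\p(\lambda,\bt)=T_{\beta_l}\cdots T_{\beta_1}(M^\g_\p(\lambda))
\]
is cyclic with finite $\Gamma_\bt$-multiplicities, and we express the multiplicities through analogues of Gelfand--Tsetlin tableaux (Theorem \ref{thm:main}).

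Call a flip \emph{decomposable} if its root is a sum of two roots of the sign-changed copy of $\Delta^+$ present at that step. For the Borel subalgebra $\mf b$, the decomposable flips are exactly those which force the weight spaces to be infinite dimensional. We show in Theorem \ref{thm:simple} that $W^\g_{\mf b}(\lambda,\bt)$ is simple if and only if
\[
 \lambda(h_\beta)\notin\Z\ \text{ for every decomposable flip $\beta$}
 \qquad\text{and}\qquad
 (\lambda+\rho)(h_\gamma)\notin\{1,2,\dots\}\ \text{ for all $\gamma\in\Psi$}.
\]
The simple module is then determined by its $\Gamma_\bt$-multiplicities, and Theorem \ref{thm:diag} decides whether $\Gamma_\bt$ is diagonalizable on it. For the modules $W^\g_\p(\lambda,\alpha)$ of \cite{FK2} we answer both questions with no restriction on $\p$, $\lambda$ or $\alpha$ (Theorems \ref{thm:simple1} and \ref{thm:diag1}). Table \ref{tab} shows the scope of the results. For $\p\neq\mf b$ and several flips, we decide simplicity only when no flipped root is integral.

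\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
 & $W^\g_\p(\lambda,\alpha)$ & $W^\g_{\mf b}(\lambda,\bt)$ & $W^\g_\p(\lambda,\bt)$\\ \hline
multiplicity formula & all $\lambda$ & all $\lambda$ & all $\lambda$\\
simplicity criterion & all $\lambda$ & all $\lambda$ & non-integral flips\\
diagonalizability criterion & all $\lambda$ & simple modules & not treated
\end{tabular}
\caption{Scope of the results}\label{tab}
\end{table}

The proof of the simplicity criterion treats at once all modules with given $\Gamma_\bt$-multiplicities and removes the flips one by one. The key point is that an integral decomposable flip produces multiplicities which no simple module can have. Several ingredients have known models. Twisting at a non-integral simple root is an equivalence in the category $\OO$, see \cite{CMW}, and Lemma \ref{lem:nonint} is a variant of this fact. Our restriction step is a branching identity of the kind found in \cite{Ko}. The locally $\mf{sl}(2)$-finite subquotients which obstruct simplicity belong to the theory of Zuckerman functors, cf.\ \cite{PSZ}. The proofs of cyclicity and local nilpotence adapt arguments of \cite{FK2}.

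The paper is organized as follows. Section \ref{sec:prelim} collects the facts we need on the category $\OO$ and on twisting functors. In Section \ref{sec:data} we introduce twisting data and construct the modules. Section \ref{sec:simple} contains the criteria for $W^\g_{\mf b}(\lambda,\bt)$, and Section \ref{sec:one} those for $W^\g_\p(\lambda,\alpha)$.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$ and write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

\subsection{Root subalgebras and the category $\OO$}

Fix a semisimple Lie algebra $\g$ with a Cartan subalgebra $\h$, roots $\Delta$, positive roots $\Delta^+$, simple roots $\Pi$, root lattice $Q$ and Weyl vector $\rho$. For $\beta\in\Delta$ choose $e_\beta\in\g_\beta$ such that $e_\beta$, the coroot $h_\beta$ and $f_\beta=e_{-\beta}$ form an $\mf{sl}(2)$-triple. Let $\mf s_\beta$ be its span, let $\Cas_\beta=2f_\beta e_\beta+\frac12h_\beta(h_\beta+2)$, and let $s_\beta$ be the reflection in $\beta$. We write $w\cdot\lambda=w(\lambda+\rho)-\rho$, and we call $\beta$ \emph{$\lambda$-integral} if $\lambda(h_\beta)\in\Z$. This property depends only on $\lambda+Q$.

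For $F\subset\Delta$ put $\g_F=\bigoplus_{\gamma\in F}\g_\gamma$ and $\rho_F=\frac12\sum_{\gamma\in F}\gamma$. If $F$ lies in an open half-space, we set
\[
 p_F(\eta)=\#\Big\{\bm\in\N_0^F;\ \sum_{\gamma\in F}(m_\gamma+\tfrac12)\gamma=\eta\Big\}
 =\dim S(\g_F)_{\eta-\rho_F},
 \qquad K_F=\sum_\eta p_F(\eta)e^{-\eta}.
\]
Thus $K_F$ is an expansion of $\prod_{\gamma\in F}(e^{\gamma/2}-e^{-\gamma/2})^{-1}$, and $K_\emptyset=1$.

A \emph{root subalgebra} is a reductive subalgebra $\kk=\h\oplus\g_{\Delta_\kk}$, where $\Delta_\kk=-\Delta_\kk$ is a closed subset of $\Delta$. We denote its Weyl group by $W_\kk$ and the center of $U(\kk)$ by $\mf z_\kk$. For a positive system $R$ of $\Delta_\kk$, let $\OO(\kk,R)$ be the corresponding category $\OO$. Let $M_R(\nu)$ be the Verma module with highest weight $\nu-\rho_R$. It has character $e^\nu K_R$. Its central character $\chi^\kk_\nu$ does not depend on $R$, and $\chi^\kk_\nu=\chi^\kk_{\nu'}$ if and only if $\nu'\in W_\kk\nu$. We use the following facts; see \cite{Hu} for (O1), (O2) and (O4).

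\begin{enumerate}[label=(O\arabic*),itemsep=2pt]
\item A locally $\g_R$-finite weight $\kk$-module with finite-dimensional weight spaces and generalized central character $\xi$ belongs to $\OO(\kk,R)$. Indeed, each nonzero subquotient has a highest weight vector with weight in a fixed finite set. Its character is an integral combination of the $e^\nu K_R$ with $\chi^\kk_\nu=\xi$, and determines its composition factors.
\item The module $M_R(\nu)$ is simple if and only if $\nu$ is \emph{antidominant}, i.e.\ $\nu(h_\gamma)\notin\N$ for all $\gamma\in R$. Every Verma module contains a simple Verma module. Each block contains exactly one simple Verma module, and it has no self-extensions.
\item If $\nu$ is antidominant and $P_R(\nu)$ is the projective cover of $M_R(\nu)$, then $\mf z_\kk\to\End P_R(\nu)$ is surjective. This is part of Soergel's Endomorphismensatz \cite{So}.
\item Let $\kk=\h+\mf s_\delta$ and $R=\{\delta\}$. The indecomposable objects of $\OO(\kk,R)$ are the simple Verma modules and, for each $\nu$ with $\nu(h_\delta)\in\N$, four further modules: $M_R(\nu)$, its dual, its finite-dimensional simple quotient, and $P_R(s_\delta\nu)$. The last one has character $(e^\nu+e^{s_\delta\nu})K_R$, and its top and socle are $M_R(s_\delta\nu)$. The element $\Cas_\delta$ fails to be diagonalizable exactly on the modules $P_R(s_\delta\nu)$. The element $f_\delta$ is injective exactly on these and on the Verma modules.
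\end{enumerate}

The next lemma uses a standard argument with the Gelfand--Kirillov dimension.

\begin{lemma}\label{lem:big}
Let $X$ be a simple $\g$-module which, as a $\kk$-module, is a direct sum of objects of $\OO(\kk,R)$ and has a simple Verma module as a subquotient.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item All simple $\kk$-submodules and simple $\kk$-quotients of $X$ are Verma modules.
\item The algebra $\mf z_\kk$ is diagonalizable on $X$ if and only if all simple $\kk$-subquotients of $X$ are Verma modules.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Call $Y\in\OO(\kk,R)$ \emph{small} if none of its composition factors is a Verma module. This means that its Gelfand--Kirillov dimension is less than $|R|$. Hence $\g\otimes Y$ and $\Hom_\C(\g,Y)$ are small whenever $Y$ is. The sum of the small $\kk$-submodules of $X$ is therefore a $\g$-submodule. It is proper, so it is zero.

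Let $J$ be the intersection of the kernels of all $\kk$-homomorphisms $\varphi\colon X\to Y$ with $Y$ small. For such $\varphi$, the mapping $x\mapsto(a\mapsto\varphi(ax))$ is a $\kk$-homomorphism $X\to\Hom_\C(\g,Y)$. Hence $J$ is a $\g$-submodule. It contains the image of every homomorphism $P_R(\nu)\to X$ with $\nu$ antidominant, and one of these is nonzero. Thus $J=X$, which proves i).

ii) If all simple subquotients are Verma modules, then $X$ is a semisimple $\kk$-module by (O2), so $\mf z_\kk$ is diagonalizable. Conversely, let $\mf z_\kk$ be diagonalizable. By i), $X$ is a sum of nonzero quotients $I$ of modules $P=P_R(\nu)$ with $\nu$ antidominant. The ideal $\ker\chi^\kk_\nu$ annihilates $I$, and so also the quotient $\Hom(P,I)$ of $\End P$. By (O3) we get $[I:M_R(\nu)]=\dim\Hom(P,I)=1$. By (O2) the radical of $I$ is small, hence zero. So $X$ is a sum of simple Verma modules.
\end{proof}

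\begin{corollary}\label{cor:ineq}
Let $X$ be as in Lemma \ref{lem:big} with $\kk=\h+\mf s_\delta$ and $R=\{\delta\}$. If $Y\in\OO(\kk,R)$ is a direct summand of $X$ and $\ch Y=\sum_\nu a(\nu)e^\nu K_R$, then $a(\nu)\le a(s_\delta\nu)$ whenever $\nu(h_\delta)\in\N$.
\end{corollary}

\begin{proof}
The module $Y$ has no nonzero finite-dimensional submodule or quotient. By (O4) it is a direct sum of simple Verma modules and modules $P_R(s_\delta\nu)$, and each of these satisfies the inequality.
\end{proof}

\subsection{Twisting functors}

Let $\beta\in\Delta$ and write $e,h,f$ for $e_\beta,h_\beta,f_\beta$. If $\mf a\subset\g$ is a subalgebra containing $f$, then the powers of $f$ form an Ore set in $U(\mf a)$. In the localization $U(\mf a)_{(f)}$ we have
\begin{equation}\label{eq:comm}
 af^{-m}=\sum_{k\ge0}\binom{m+k-1}{k}f^{-m-k}\ad(f)^k(a),\qquad
 f^{-m}a=\sum_{k\ge0}(-1)^k\binom{m+k-1}{k}\ad(f)^k(a)f^{-m-k}
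\end{equation}
for $a\in U(\mf a)$ and $m\in\N$. For an $\mf a$-module $N$, the \emph{twisting} $T_\beta(N)$ is the cokernel of $N\to N_{(f)}$. The functor $T_\beta$ commutes with direct sums and with restriction to subalgebras containing $f$. It sends weight modules to weight modules.

\begin{lemma}\label{lem:cyclic}
Let $N$ be a $\g$-module generated by a weight vector $v$, and let $e$ be locally nilpotent on $N$. Then $T_\beta(N)$ is generated by a weight vector.
\end{lemma}

\begin{proof}
Put $x_k=f^{-k}v\in N_{(f)}$. By \eqref{eq:comm} these vectors generate $N_{(f)}$. The $\mf s_\beta$-module generated by $v$ lies in the category $\OO$, so there is a nonzero polynomial $q$ with $q(\Cas_\beta)v=0$. Then $q(\Cas_\beta)x_k=0$ for all $k$. The element $\frac12h(h+2)$ acts on $x_k$ by a scalar $c_k$, and $q(c_k)\ne0$ for all $k$ from some $k_0$ on. For these $k$ choose a polynomial $g_k$ with $(t-c_k)g_k(t)\equiv1\pmod q$. Then $x_k=2fe\,g_k(\Cas_\beta)x_k$, so $x_{k+1}=2e\,g_k(\Cas_\beta)x_k$. Since also $x_{k-1}=fx_k$, the vector $x_{k_0}$ generates $N_{(f)}$.
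\end{proof}

\begin{lemma}\label{lem:char}
Let $\beta$ be a simple root of $R$, and let $f$ be injective on $Y\in\OO(\kk,R)$. If $\ch Y=\sum_\nu a(\nu)e^\nu K_R$, then $\ch T_\beta(Y)=\sum_\nu a(\nu)e^\nu K_{s_\beta R}$. Moreover, an endomorphism $z$ of $Y$ is zero if and only if $T_\beta(z)=0$.
\end{lemma}

\begin{proof}
Let $Y_0$ be an $\h$-stable complement of $fY$ in $Y$. The weights of $Y$ are bounded above, so $Y=\bigoplus_{k\ge0}f^kY_0$ and $T_\beta(Y)\simeq\bigoplus_{k\ge1}f^{-k}Y_0$. Now $\ch Y_0=e^{-\beta/2}\sum_\nu a(\nu)e^\nu K_{R\setminus\{\beta\}}$ and $e^{-\beta/2}\sum_{k\ge1}e^{k\beta}=K_{\{-\beta\}}$, which gives the formula. If $T_\beta(z)=0$, then $zY\subset\bigcap_kf^kY=0$.
\end{proof}

\begin{lemma}\label{lem:nonint}
Let $N$ be a weight $\g$-module on which $e$ is locally nilpotent and $h$ has no integral eigenvalue. Then $f$ is injective on $N$, and $N'\mapsto T_\beta(N')$ is an isomorphism between the lattices of submodules of $N$ and of $T_\beta(N)$.
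\end{lemma}

\begin{proof}
By (O4), every subquotient of $N$ is a direct sum of simple Verma modules over $\mf s_\beta$. On these subquotients $f$ is injective, and $T_\beta$ is exact and kills no nonzero module. So the mapping is an order embedding.

Let $Y\subset T_\beta(N)$ be a submodule with preimage $\widetilde Y\subset N_{(f)}$. By \eqref{eq:comm}, the space $D=\{x;\ f^{-k}x\in\widetilde Y\text{ for all }k\ge0\}$ is a $U(\g)_{(f)}$-submodule of $N_{(f)}$. Put $N'=D\cap N$. Then $D=N'_{(f)}$ and $T_\beta(N')\subset Y$. If $v\in N$ has weight $\mu$ and $ev=0$, then
\begin{equation}\label{eq:e}
 ef^{-k}v=-k(\mu(h)+k+1)f^{-k-1}v,
\end{equation}
and the coefficient is nonzero for $k\ge1$. So $T_\beta(N)$ is a direct sum of simple lowest weight $\mf s_\beta$-modules. Its submodule $Y$ is therefore generated by its weight vectors killed by $f$. These are classes of vectors $f^{-1}v$ with $v$ as above, and \eqref{eq:e} shows that $v\in N'$. Hence $Y=T_\beta(N')$.
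\end{proof}

\section{Twisting data and Gelfand--Tsetlin modules}\label{sec:data}

\subsection{Definitions and examples}

\begin{definition}
A \emph{twisting datum} of length $n$ is a sequence $\bt=(\kk_i,R_i)_{0\le i\le n}$ of root subalgebras $\kk_i$ with root systems $\Delta_i$ and positive systems $R_i\subset\Delta_i$. We require that $(\kk_0,R_0)=(\g,\Delta^+)$ and that each step $i\ge1$ be one of the following:
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item a \emph{restriction}: $\kk_i\subset\kk_{i-1}$ and $R_i=R_{i-1}\cap\Delta_i$;
\item a \emph{flip} of a root $\beta\in\Delta^+$ which is a simple root of $R_{i-1}$: $\kk_i=\kk_{i-1}$ and $R_i=s_\beta R_{i-1}$.
\end{enumerate}
\end{definition}

We write $\bt'$ for $\bt$ with the last step removed. Put
\[
 F_i=R_{i-1}\setminus\Delta_i,\qquad \Psi_i=F_1\sqcup\dots\sqcup F_i\sqcup R_i,\qquad\Psi=\Psi_n.
\]
The set $F_i$ is empty if step $i$ is a flip. The set $\Psi_i$ arises from $\Delta^+$ by changing the signs of the roots flipped in the first $i$ steps. Since only roots of $\Delta^+$ are flipped, no sign is changed twice. A flip of $\beta$ at step $i$ is \emph{decomposable} if $\beta$ is a sum of two elements of $\Psi_{i-1}$.

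Let $\Gamma_\bt\subset U(\g)$ be the commutative algebra generated by $\h$ and $\mf z_{\kk_0},\dots,\mf z_{\kk_n}$. A \emph{$\Gamma_\bt$-Gelfand--Tsetlin module} is a $\g$-module $X$ which is the direct sum of its generalized eigenspaces $X_\chi$, where $\chi$ runs over the characters of $\Gamma_\bt$. The numbers $\dim X_\chi$ are its \emph{$\Gamma_\bt$-multiplicities}.

Let $\p=\p_\Sigma=\mf l\oplus\mf u$ be the standard parabolic subalgebra given by $\Sigma\subset\Pi$. Let $\bar{\mf u}$ be the opposite nilradical and $\Delta^+_{\mf u}$ the set of roots of $\mf u$. For $\lambda$ in $\Lambda^+(\p)=\{\lambda\in\h^*;\ \lambda(h_\sigma)\in\N_0\text{ for }\sigma\in\Sigma\}$, let $\F_\lambda$ be the simple finite-dimensional $\p$-module with highest weight $\lambda$, and let $M^\g_\p(\lambda)=U(\g)\otimes_{U(\p)}\F_\lambda$. We write $\mf b=\p_\emptyset$.

\begin{definition}
Let $\lambda\in\Lambda^+(\p)$, and let $\bt$ be a twisting datum whose flipped roots, in their order, are $\beta_1,\dots,\beta_l\in\Delta^+_{\mf u}$. We set $W^\g_\p(\lambda,\bt)=T_{\beta_l}\cdots T_{\beta_1}(M^\g_\p(\lambda))$.
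\end{definition}

\begin{example}
a) Let $\bt_\alpha$ be the restriction to $\h+\mf s_\alpha$ followed by the flip of $\alpha$. Then $W^\g_\p(\lambda,\bt_\alpha)$ is the module $W^\g_\p(\lambda,\alpha)$ of \cite{FK2}. The algebra $\Gamma_{\bt_\alpha}$ is generated by $\mf z_\g$ and $\Gamma_\alpha=U(\h)[\Cas_\alpha]$. The flip is decomposable if and only if $\alpha\notin\Pi$.

b) Let $\kk$ be any root subalgebra, and let $s_{\alpha_1}\cdots s_{\alpha_l}$ be a reduced expression in $W_\kk$ with respect to $\Delta^+\cap\Delta_\kk$. We may restrict to $\kk$ and then flip the roots $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$. For $\kk=\g$ and $\p=\mf b$ this gives the twisted Verma modules of \cite{AL}, up to an automorphism of $\g$.

c) For $\g=\mf{sl}(N)$ we may restrict along the chain $\h+\mf{sl}(k)$, $k=N-1,\dots,2$, and perform flips at every level. Then $\Gamma_\bt$ is the usual Gelfand--Tsetlin subalgebra.
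\end{example}

\subsection{Modules of a given type}

Let $\xi=(\xi_0,\dots,\xi_n)$, where $\xi_i$ is a character of $\mf z_{\kk_i}$. For a $\g$-module $X$, let $X^\xi$ be the corresponding joint generalized eigenspace. It is a $\kk_n$-submodule. For a finitely supported function $c\colon\h^*\to\Z$ we define
\begin{equation}\label{eq:rec}
 a_{0,\xi}(\nu)=[\chi^\g_\nu=\xi_0]\,c(\nu),\qquad
 a_{i,\xi}(\nu)=[\chi^{\kk_i}_\nu=\xi_i]\sum_{\nu'}a_{i-1,\xi}(\nu')\,p_{F_i}(\nu'-\nu).
\end{equation}
Here a bracket is $1$ if the condition holds and $0$ otherwise. The function $a_{i,\xi}$ has finite support and depends only on $\xi_0,\dots,\xi_i$.

\begin{definition}
A weight $\g$-module $X$ is \emph{of type $(c,\bt)$} if $X=\bigoplus_\xi X^\xi$ and, for every $\xi$, the weight spaces of $X^\xi$ are finite dimensional with
\[
 \ch X^\xi=\sum_\nu a_{n,\xi}(\nu)e^\nu K_{R_n}.
\]
If $c$ is the characteristic function of $\{\lambda+\rho\}$, we say that $X$ is \emph{of type $(\lambda,\bt)$}.
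\end{definition}

By (O1), each $X^\xi$ then lies in $\OO(\kk_n,R_n)$. The spaces $X_\chi$ are the weight spaces of the $X^\xi$, so the type amounts to prescribing the $\Gamma_\bt$-multiplicities. To make them explicit, attach to $\bm\in\N_0^\Psi$ the weights
\[
 \nu_i(\bm)=\lambda+\rho-\sum_{\gamma\in\Psi\setminus\Delta_i}(m_\gamma+\tfrac12)\gamma,\qquad
 \mu(\bm)=\lambda+\rho-\sum_{\gamma\in\Psi}(m_\gamma+\tfrac12)\gamma.
\]
The $\nu_i(\bm)$ play the role of the rows of a Gelfand--Tsetlin tableau. Unwinding \eqref{eq:rec}, we see that a module of type $(\lambda,\bt)$ has the finite multiplicities
\begin{equation}\label{eq:d}
 d_\bt(\lambda,\chi)=\#\{\bm\in\N_0^\Psi;\ \chi|_\h=\mu(\bm)\text{ and }\chi|_{\mf z_{\kk_i}}=\chi^{\kk_i}_{\nu_i(\bm)}\text{ for all }i\}.
\end{equation}
Since $\rho-\rho_{\Psi_i}\in Q$, we have $\mu(\bm)\in\lambda+Q$ and $\nu_i(\bm)\in\lambda+\rho_{R_i}+Q$. In particular,
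\begin{equation}\label{eq:int}
 \nu_i(\bm)(h_\delta)\in\lambda(h_\delta)+\Z\qquad\text{for all }\delta\in\Delta_i.
\end{equation}

\begin{lemma}\label{lem:steps}
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item If the last step of $\bt$ is a restriction, then a module is of type $(c,\bt)$ if and only if it is of type $(c,\bt')$.
\item Let the last step be the flip of $\beta$. If $X$ is of type $(c,\bt')$ and $f_\beta$ is injective on $X$, then $T_\beta(X)$ is of type $(c,\bt)$. If $X$ is of type $(c,\bt)$ and $e_\beta$ is injective on $X$, then $T_{-\beta}(X)$ is of type $(c,\bt')$. In both cases $\mf z_{\kk_i}$ is diagonalizable on the twisted module if and only if it is diagonalizable on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=(\xi',\xi_n)$.

i) We have $K_{R_{n-1}}=K_{F_n}K_{R_n}$. Summing the characters of the $X^\xi$ over $\xi_n$ shows that type $(c,\bt)$ implies type $(c,\bt')$. Conversely, let $X$ be of type $(c,\bt')$. The algebra $\mf z_{\kk_n}$ preserves the finite-dimensional weight spaces of $X^{\xi'}$, so $X^{\xi'}=\bigoplus_{\xi_n}X^\xi$. By (O1), the product of $\ch X^\xi$ and $\prod_{\gamma\in R_n}(e^{\gamma/2}-e^{-\gamma/2})$ involves only those $e^\nu$ with $\chi^{\kk_n}_\nu=\xi_n$. The sum of these products over $\xi_n$ is $\sum_{\nu'}a_{n-1,\xi}(\nu')e^{\nu'}K_{F_n}$. Comparing coefficients gives the claim.

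ii) Here $a_{n,\xi}=a_{n-1,\xi}$ if $\xi_n=\xi_{n-1}$, and $a_{n,\xi}=0$ otherwise. Every $\mf z_{\kk_i}$ commutes with $\mf s_\beta$. Hence the joint generalized eigenspaces of the twisted module are the twistings of those of $X$, and Lemma \ref{lem:char} gives their characters. For the last assertion apply the same lemma to the endomorphisms $z-\xi_i(z)$ with $z\in\mf z_{\kk_i}$.
\end{proof}

\subsection{Twisting of generalized Verma modules}

Let $\mf v_i$ be the largest $\kk_i$-submodule of $\g$ contained in $\g_{F_i}$. For $\bt=\bt_\alpha$, the spaces $\mf v_i$ and $\g_{R_n}$ span the subalgebra denoted by $\mf t_\alpha^-$ in \cite{FK2}. So the next theorem contains the main theorem of that paper.

\begin{theorem}\label{thm:main}
Let $\lambda\in\Lambda^+(\p)$, and let $\bt$ be a twisting datum with flipped roots in $\Delta^+_{\mf u}$.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item $W^\g_\p(\lambda,\bt)$ is a nonzero cyclic weight module with central character $\chi^\g_{\lambda+\rho}$. All $\mf v_i$ and $\g_{R_n}$ act locally nilpotently on it.
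\item It is a $\Gamma_\bt$-Gelfand--Tsetlin module with the finite multiplicities
\[
 \dim W^\g_\p(\lambda,\bt)_\chi=\sum_{w\in W_{\mf l}}\sgn(w)\,d_\bt(w\cdot\lambda,\chi).
\]
In particular, $W^\g_{\mf b}(\lambda,\bt)$ is of type $(\lambda,\bt)$.
\item If no flipped root is $\lambda$-integral, then $W^\g_\p(\lambda,\bt)$ and $M^\g_\p(\lambda)$ have isomorphic lattices of submodules.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N_i$ be the module attached to the first $i$ steps, and let $\mf m_i=\bar{\mf u}\cap\g_{-R_i}$. We first show that $N_i$ is a nonzero free $U(\mf m_i)$-module. This holds for $i=0$. It is preserved by a restriction, since then $\mf m_i\subset\mf m_{i-1}$. If step $i$ is the flip of $\beta$, then $\mf m_{i-1}=\mf m_i\oplus\C f_\beta$. So $f_\beta$ is injective on $N_{i-1}$, and $N_i$ is a direct sum of copies of
\[
 U(\mf m_{i-1})_{(f_\beta)}/U(\mf m_{i-1})\simeq\bigoplus_{k\ge1}U(\mf m_i)f_\beta^{-k},
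\]
by the Poincar\'e--Birkhoff--Witt theorem and \eqref{eq:comm}. This module is free over $U(\mf m_i)$.

We have $\ch M^\g_\p(\lambda)=\sum_{w\in W_{\mf l}}\sgn(w)e^{w(\lambda+\rho)}K_{\Delta^+}$. Let $c$ take the value $\sgn(w)$ at $w(\lambda+\rho)$ and vanish elsewhere. By Lemma \ref{lem:steps} and the injectivity just proved, every $N_i$ is of type $c$ for the first $i$ steps. As \eqref{eq:rec} is linear in $c$, part ii) follows from \eqref{eq:d}.

In particular $\g_{R_i}$ is locally nilpotent on $N_i$. So Lemma \ref{lem:cyclic} applies at each flip, and $N_n$ is cyclic. Under the assumption of iii), Lemma \ref{lem:nonint} applies at each flip as well, which proves iii). Twisting clearly preserves the central character.

Finally, let $\mf v_i\neq0$. Then $N_i=N_{i-1}$ and $\mf v_i\subset\g_{R_{i-1}}$, so each vector of $N_i$ is killed by the subspace $\mf v_i^r\subset U(\g)$ for some $r$. For every later flip $\beta$ we have $f_\beta\in\kk_i$, so $\mf v_i^r$ is stable under $\ad f_\beta$. By \eqref{eq:comm}, $\mf v_i^rx=0$ implies $\mf v_i^rf_\beta^{-m}x=0$. Hence $\mf v_i$ is locally nilpotent on $N_n$.
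\end{proof}

\section{Gelfand--Tsetlin modules $W^\g_{\mf b}(\lambda,\bt)$}\label{sec:simple}

\subsection{The two kinds of flips}

\begin{lemma}\label{lem:string}
Let the last step of $\bt$ be the flip of $\beta$. For each $i$, either $\beta\in F_i+F_i$ or $\g_{F_i}$ is an $\mf s_\beta$-submodule of $\g$. The flip is decomposable if and only if $\beta\in F_i+F_i$ for some $i$.
\end{lemma}

\begin{proof}
The root $\beta$ was not flipped earlier, so $\beta\in R_{i-1}$ for all $i\le n$. Since $\beta\in\Delta_i$ and both $\Delta_{i-1}$ and $\Delta_i$ are closed, the set $\Delta_{i-1}\setminus\Delta_i=F_i\sqcup(-F_i)$ is a union of $\beta$-strings. Let $\gamma\in F_i$. If $\gamma+\beta$ is a root, it lies in $F_i$. If $\gamma-\beta$ is a root outside $F_i$, then $\beta-\gamma\in F_i$ and $\beta\in F_i+F_i$. This proves the first assertion.

Let $\beta=\gamma+\gamma'$ with $\gamma,\gamma'\in\Psi_{n-1}$. As $\beta$ is simple in $R_{n-1}$, one summand, say $\gamma$, lies in some $F_i$. Then $\gamma'\in\Psi_{n-1}\cap(\Delta_{i-1}\setminus\Delta_i)=F_i$. The converse is clear.
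\end{proof}

Let $X^{s_\beta}$ denote the module $X$ twisted by the automorphism $\exp(\ad e_\beta)\exp(-\ad f_\beta)\exp(\ad e_\beta)$. This automorphism acts on $\h$ by $s_\beta$, and it fixes $\mf z_\kk$ pointwise whenever $\beta\in\Delta_\kk$.

\begin{lemma}\label{lem:wall}
Let the last step of $\bt$ be an indecomposable flip of $\beta$. Then $s_\beta\Psi_n=\Psi_{n-1}$. If $X$ is of type $(\lambda,\bt)$, then $X^{s_\beta}$ is of type $(s_\beta\cdot\lambda,\bt')$.
\end{lemma}

\begin{proof}
Write $s=s_\beta$. We have $sR_n=R_{n-1}$, and $s$ permutes every $F_i$ by Lemma \ref{lem:string}. Moreover, $\chi^{\kk_i}_{s\nu}=\chi^{\kk_i}_\nu$ for all $i$. Hence the functions $\nu\mapsto a_{i,\xi}(s\nu)$ satisfy \eqref{eq:rec} with $\lambda+\rho$ replaced by $s(\lambda+\rho)$. It remains to note that $\ch(X^s)^\xi=s(\ch X^\xi)=\sum_\nu a_{n,\xi}(s\nu)e^\nu K_{R_{n-1}}$.
\end{proof}

\begin{corollary}
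If no flip of $\bt$ is decomposable, then all weight spaces of $W^\g_{\mf b}(\lambda,\bt)$ are finite dimensional. Otherwise all its nonzero weight spaces are infinite dimensional.
\end{corollary}

\begin{proof}
The multiplicity of a weight $\mu$ is the number of $\bm\in\N_0^\Psi$ with $\mu(\bm)=\mu$. In the first case $\Psi$ is a positive system by Lemma \ref{lem:wall}. In the second case Lemma \ref{lem:string} gives $\gamma,\gamma',-\beta\in\Psi$ with sum zero.
\end{proof}

The following proposition is the main step in the proof of the simplicity criterion.

\begin{proposition}\label{prop:key}
Let the last step of $\bt$ be a decomposable flip of a $\lambda$-integral root $\beta$. Then no module of type $(\lambda,\bt)$ is simple.
\end{proposition}

\begin{proof}
Extend $\bt$ by the restriction to $\kk_{n+1}=\h+\mf s_\beta$. Then $R_{n+1}=\{-\beta\}$ and $F_{n+1}=R_n\setminus\{-\beta\}$. As $-\beta$ is simple in $R_n$, the space $\g_{F_{n+1}}$ is an $\mf s_\beta$-module. Let $j\le n$ be the largest index with $\beta\in F_j+F_j$. By Lemma \ref{lem:string}, $\g_{F_i}$ is an $\mf s_\beta$-module for $j<i\le n+1$.

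The functions $a_{i,\xi}$ are nonnegative, and by \eqref{eq:int} they are supported on weights $\nu$ with $\nu(h_\beta)\in\Z$. Put $s=s_\beta$ and
\[
 \Omega=\{\nu\in\h^*;\ \nu(h_\beta)\in-\N\},\qquad b_{i,\xi}(\nu)=a_{i,\xi}(\nu)-a_{i,\xi}(s\nu)\quad(\nu\in\Omega).
\]
We claim that for $j\le i\le n+1$,
\begin{equation}\label{eq:claim}
 b_{i,\xi}\ge0\ \text{ for all }\xi,\qquad\text{and}\qquad b_{i,\xi}\neq0\ \text{ for some }\xi.
\end{equation}
Note that the bracket in \eqref{eq:rec} takes the same value at $\nu$ and $s\nu$.

\emph{The case $i=j$.} Write $\beta=\gamma+\gamma'$ with $\gamma,\gamma'\in F_j$. Increasing $m_\gamma$ and $m_{\gamma'}$ by one shows that $p_{F_j}(\eta+\beta)\ge p_{F_j}(\eta)$ for all $\eta$. For $\nu\in\Omega$ we have $s\nu\in\nu+\N\beta$. Thus $p_{F_j}(\nu'-\nu)\ge p_{F_j}(\nu'-s\nu)$ for all $\nu'$, and $b_{j,\xi}\ge0$.

Choose $\xi_0,\dots,\xi_{j-1}$ and $\nu'$ with $a_{j-1,\xi}(\nu')>0$. For $k\in\N$ put $\nu=\nu'-\rho_{F_j}-k\beta$ and $\xi_j=\chi^{\kk_j}_\nu$. Then $a_{j,\xi}(\nu)>0$, and $\nu\in\Omega$ for large $k$. On the other hand, $s\nu=s(\nu'-\rho_{F_j})+k\beta$, and $F_j\cup\{\beta\}$ lies in the positive system $R_{j-1}$. So for large $k$ we have $p_{F_j}(\nu''-s\nu)=0$ for every $\nu''$ in the finite support of $a_{j-1,\xi}$. Then $a_{j,\xi}(s\nu)=0$ and $b_{j,\xi}(\nu)>0$.

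\emph{The step from $i-1$ to $i>j$.} Write $F=F_i$. The algebra $S(\g_F)$ is a locally finite $\mf s_\beta$-module, and $\rho_F(h_\beta)=0$. Hence $p_F$ is $s$-invariant, and on each coset $\eta+\Z\beta$ meeting its support it is a non-increasing function of the absolute value at $h_\beta$. Let $\nu\in\Omega$ and $\chi^{\kk_i}_\nu=\xi_i$. Pairing $\nu'$ with $s\nu'$ in \eqref{eq:rec}, we obtain
\[
 b_{i,\xi}(\nu)=\sum_{\nu'\in\Omega}b_{i-1,\xi}(\nu')\big(p_F(\nu'-\nu)-p_F(s\nu'-\nu)\big).
\]
The weights $\nu'-\nu$ and $s\nu'-\nu$ lie in the same coset of $\Z\beta$, and $|(\nu'-\nu)(h_\beta)|<|(s\nu'-\nu)(h_\beta)|$. So all terms are nonnegative.

Now let $b_{i-1,\xi}(\nu')>0$. Take $\nu=\nu'-\rho_F\in\Omega$ and $\xi_i=\chi^{\kk_i}_\nu$. Then $p_F(\nu'-\nu)=1$, while $s\nu'-\nu=\rho_F+k\beta$ with $k\in\N$. If $k\beta$ were a sum of elements of $F=sF$, then so would be $-k\beta$. This is impossible because $F$ lies in a positive system. Hence $p_F(s\nu'-\nu)=0$ and $b_{i,\xi}(\nu)>0$. This proves \eqref{eq:claim}.

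Suppose that $X$ is simple of type $(\lambda,\bt)$. By Lemma \ref{lem:steps} it has the same type for the extended datum. The characters of the $X^\xi$ are sums of characters of Verma modules, not all empty, so $X$ has a simple Verma $\kk_{n+1}$-module as a subquotient. Corollary \ref{cor:ineq} with $\delta=-\beta$ gives $b_{n+1,\xi}\le0$ for all $\xi$. This contradicts \eqref{eq:claim}.
\end{proof}

\subsection{Simplicity and diagonalizability}

\begin{theorem}\label{thm:simple}
Let $\lambda\in\h^*$ and let $\bt$ be a twisting datum. The module $W^\g_{\mf b}(\lambda,\bt)$ is simple if and only if
\begin{enumerate}[label={\upshape(S\arabic*)},itemsep=0pt]
\item $\lambda(h_\beta)\notin\Z$ for every decomposable flip $\beta$ of $\bt$, and
\item $(\lambda+\rho)(h_\gamma)\notin\N$ for every $\gamma\in\Psi$.
\end{enumerate}
If these conditions hold, then every module of type $(\lambda,\bt)$ is isomorphic to $W^\g_{\mf b}(\lambda,\bt)$. If they fail, then no module of this type is simple.
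\end{theorem}

\begin{proof}
We prove by induction on $n$ that a module $X$ of type $(\lambda,\bt)$ is simple if and only if (S1) and (S2) hold, and that any two simple modules of this type are isomorphic. By Theorem \ref{thm:main} this suffices.

For $n=0$, the module $X$ has the composition factors of $M^\g_{\mf b}(\lambda)$, and the claim follows from (O2). If the last step is a restriction, then neither the type nor the conditions change. So let the last step be the flip of $\beta$. There are three cases.

\emph{The root $\beta$ is not $\lambda$-integral.} Then the conditions for $(\lambda,\bt)$ and for $(\lambda,\bt')$ are equivalent. Since $-\beta\in R_n$ and the weights of $X$ lie in $\lambda+Q$, Lemma \ref{lem:nonint} applies to $X$ and the root $-\beta$. So $e_\beta$ is injective on $X$, and $T_{-\beta}(X)$ is simple if and only if $X$ is. By Lemma \ref{lem:steps}, $T_{-\beta}(X)$ is of type $(\lambda,\bt')$, and the criterion follows by induction. If $X_1$ and $X_2$ are simple of type $(\lambda,\bt)$, then $T_{-\beta}(X_1)\simeq T_{-\beta}(X_2)$ by induction. Thus $T_{-\beta}(X_1\oplus X_2)$ has infinitely many submodules. By Lemma \ref{lem:nonint} so does $X_1\oplus X_2$, which forces $X_1\simeq X_2$.

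\emph{The root $\beta$ is $\lambda$-integral and the flip is indecomposable.} By Lemma \ref{lem:wall}, $X^{s_\beta}$ is of type $(s_\beta\cdot\lambda,\bt')$ and $s_\beta\Psi_n=\Psi_{n-1}$. Since $s_\beta\cdot\lambda\in\lambda+Q$, both weights have the same integral roots. So the conditions for $(\lambda,\bt)$ and for $(s_\beta\cdot\lambda,\bt')$ are equivalent, and both claims follow by induction.

\emph{The root $\beta$ is $\lambda$-integral and the flip is decomposable.} Then (S1) fails, and $X$ is not simple by Proposition \ref{prop:key}.
\end{proof}

\begin{theorem}\label{thm:diag}
Let $W^\g_{\mf b}(\lambda,\bt)$ be simple. Then $\mf z_{\kk_i}$ is diagonalizable on it if and only if
\begin{equation}\label{eq:D}
 \gamma(h_\delta)\ge0\quad\text{for all }\gamma\in\Psi\setminus\Delta_i\text{ and all $\lambda$-integral }\delta\in\Psi\cap\Delta_i.
\end{equation}
Consequently, $\Gamma_\bt$ is diagonalizable if and only if \eqref{eq:D} holds for every $i$.
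\end{theorem}

\begin{proof}
We prove the statement for every simple module $X$ of type $(\lambda,\bt)$, by induction on $n$.

Let $i=n$. The simple $\kk_n$-subquotients of $X$ are those of the modules $M_{R_n}(\nu_n(\bm))$. By Lemma \ref{lem:big}, $\mf z_{\kk_n}$ is diagonalizable if and only if every $\nu_n(\bm)$ is antidominant for $R_n=\Psi\cap\Delta_n$. By \eqref{eq:int} only the $\lambda$-integral roots $\delta\in R_n$ matter. If \eqref{eq:D} holds, then $\nu_n(\bm)(h_\delta)\le(\lambda+\rho)(h_\delta)\le0$ for these roots, by (S2). If $\gamma(h_\delta)<0$ for a pair as in \eqref{eq:D}, then $\nu_n(\bm)(h_\delta)\in\N$ when $m_\gamma$ is large and the other entries of $\bm$ are zero. This settles the case $i=n$.

Let $i<n$. If the last step is a restriction, the induction hypothesis applies to $X$ itself. If it is the flip of a root $\beta$ which is not $\lambda$-integral, then \eqref{eq:D} is the same condition for $\Psi_n$ and for $\Psi_{n-1}$, because $\beta\in\Delta_i$. We apply the induction hypothesis to the simple module $T_{-\beta}(X)$ and use Lemma \ref{lem:steps}. If $\beta$ is $\lambda$-integral, then the flip is indecomposable by (S1). The reflection $s_\beta$ preserves $\Delta_i$ and the set of $\lambda$-integral roots, and it maps $\Psi_n$ to $\Psi_{n-1}$. So the induction hypothesis for $X^{s_\beta}$ gives the claim.
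\end{proof}

\begin{example}
Let $\beta_1,\dots,\beta_l$ be strongly orthogonal non-simple positive roots. Restrict to $\h+\sum_j\mf s_{\beta_j}$ and flip all of them. Every flip is decomposable. Hence $T_{\beta_l}\cdots T_{\beta_1}(M^\g_{\mf b}(\lambda))$ is simple if and only if $M^\g_{\mf b}(\lambda)$ is simple and no $\beta_j$ is $\lambda$-integral. In that case its weight spaces are infinite dimensional, while $\h,\Cas_{\beta_1},\dots,\Cas_{\beta_l}$ are simultaneously diagonalizable with finite multiplicities.
\end{example}

\section{$\alpha$-Gelfand--Tsetlin modules $W^\g_\p(\lambda,\alpha)$}\label{sec:one}

Throughout this section $\p=\p_\Sigma$, $\lambda\in\Lambda^+(\p)$ and $\alpha\in\Delta^+_{\mf u}$. We write $M=M^\g_\p(\lambda)$, $X=W^\g_\p(\lambda,\alpha)$, $s=s_\alpha$ and $\kk=\h+\mf s_\alpha$. By the proof of Theorem \ref{thm:main}, $f_\alpha$ is injective on $M$, and the generalized $\mf z_\kk$-eigenspaces of $M$ and $X$ lie in $\OO(\kk,\{\alpha\})$ and $\OO(\kk,\{-\alpha\})$, respectively.

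\subsection{Simplicity}

\begin{theorem}\label{thm:simple1}
The module $W^\g_\p(\lambda,\alpha)$ is simple if and only if one of the following holds:
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item $\lambda(h_\alpha)\notin\Z$ and $M^\g_\p(\lambda)$ is simple;
\item $\lambda(h_\alpha)\in\Z$, the root $\alpha$ is simple and orthogonal to $\Sigma$, and $M^\g_\p(s_\alpha\cdot\lambda)$ is simple.
\end{enumerate}
\end{theorem}

The simplicity of generalized Verma modules is decided by Jantzen's criterion \cite{Ja}, so these conditions are explicit.

\begin{proof}
For $\lambda(h_\alpha)\notin\Z$ this is Theorem \ref{thm:main} iii). Let $\lambda(h_\alpha)\in\Z$ and put $F=\Delta^+_{\mf u}\setminus\{\alpha\}$. Since $M\simeq U(\bar{\mf u})\otimes\F_\lambda$, we have $\ch M=\sum_\nu a(\nu)e^\nu K_{\{\alpha\}}$, where
\[
 \sum_\nu a(\nu)e^\nu=e^{\alpha/2}\,\ch\F_\lambda\prod_{\gamma\in F}\sum_{m\ge0}e^{-m\gamma}.
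\]
By (O1) and Lemma \ref{lem:char}, the generalized eigenspace of $\mf z_\kk$ in $X$ for a character $\zeta$ has character $\sum a(\nu)e^\nu K_{\{-\alpha\}}$, the sum being over all $\nu$ with $\chi^\kk_\nu=\zeta$. Assume that $X$ is simple. Then Corollary \ref{cor:ineq} gives
\begin{equation}\label{eq:ineq}
 a(\nu)\le a(s\nu)\qquad\text{whenever }\nu(h_\alpha)\in-\N.
\end{equation}

Let $h_0\in\h$ be the element on which the roots in $\Sigma$ vanish and the other simple roots take the value $1$. Suppose that $s\gamma\notin F$ for some $\gamma\in F$. Then $s\gamma\notin\Delta^+_{\mf u}$, so
\[
 \gamma(h_0)-\gamma(h_\alpha)\alpha(h_0)=(s\gamma)(h_0)\le0,
\]
and therefore $\gamma(h_\alpha)>0$. Put $\nu_k=\lambda+\alpha/2-k\gamma$ for $k\in\N$. Then $a(\nu_k)>0$, and $\nu_k(h_\alpha)\in-\N$ for large $k$. The weights $s\nu_k$ are distinct, and the real parts of their values at $h_0$ are bounded below. The support of $a$ contains only finitely many weights satisfying such a bound, because all roots in $F$ are positive at $h_0$. So $a(s\nu_k)=0$ for large $k$, contrary to \eqref{eq:ineq}.

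Hence $s$ permutes $F$, and so it permutes the roots of $\mf l$. For such a root $\sigma$ we get $0=(s\sigma)(h_0)=-\sigma(h_\alpha)\alpha(h_0)$, so $\alpha$ is orthogonal to $\Sigma$. It follows that $s$ permutes $\Delta^+\setminus\{\alpha\}$, which means that $\alpha\in\Pi$.

It remains to treat a simple root $\alpha$ orthogonal to $\Sigma$. Then $s$ commutes with $W_{\mf l}$, and $s\cdot\lambda\in\Lambda^+(\p)$. By Lemma \ref{lem:char} for $\g$,
\[
 \ch X^s=s\Big(\sum_{w\in W_{\mf l}}\sgn(w)e^{w(\lambda+\rho)}K_{s\Delta^+}\Big)=\ch M^\g_\p(s\cdot\lambda).
\]
By (O1), $X^s$ and $M^\g_\p(s\cdot\lambda)$ have the same composition factors. This completes the proof.
\end{proof}

\subsection{Diagonalizability}

Let $\Sigma'$ be the union of $\Sigma$ and the set of simple roots occurring in $\alpha$, and let $\mf q=\p_{\Sigma'}$. Put
\[
 E=\begin{cases}
 \{s_\sigma\cdot\lambda;\ \sigma\in\Sigma'\setminus\Sigma\}&\text{if }\lambda\in\Lambda^+(\mf q),\\
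 \{\lambda\}&\text{otherwise}.
 \end{cases}
\]

\begin{theorem}\label{thm:diag1}
If $\lambda(h_\alpha)\notin\Z$, then $\Gamma_\alpha$ is diagonalizable on $W^\g_\p(\lambda,\alpha)$. If $\lambda(h_\alpha)\in\Z$, then it is diagonalizable if and only if
\[
 \gamma(h_\alpha)\ge0\ \text{ for all }\gamma\in\Delta^+_{\mf u}
 \qquad\text{and}\qquad
 (w\eta)(h_\alpha)<0\ \text{ for all }w\in W_{\mf l},\ \eta\in E.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:steps}, $\Cas_\alpha$ is diagonalizable on $X$ if and only if it is diagonalizable on $M$. By (O4), the $\kk$-module $M$ is a direct sum of Verma modules and modules $P_{\{\alpha\}}(s\nu)$ with $\nu(h_\alpha)\in\N$. Diagonalizability means that no summand of the second kind occurs. This is automatic if $\lambda(h_\alpha)\notin\Z$.

Let $\lambda(h_\alpha)\in\Z$, and let $J$ be the intersection of the kernels of all $\kk$-homomorphisms from $M$ to finite-dimensional $\kk$-modules. As in the proof of Lemma \ref{lem:big}, $J$ is a $\g$-submodule. It is obtained from the above decomposition by replacing each non-simple Verma summand by its socle. Thus $M/J$ is the largest locally $\mf s_\alpha$-finite quotient of $M$. All weights of the simple Verma summands of $J$ are negative at $h_\alpha$, whereas $P_{\{\alpha\}}(s\nu)$ has a weight which is nonnegative at $h_\alpha$. Hence
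\begin{equation}\label{eq:J}
 \Cas_\alpha\text{ is diagonalizable on }M\iff\mu(h_\alpha)<0\text{ for all weights $\mu$ of }J.
\end{equation}

By the Fernando--Kac theorem \cite{Fe}, the elements of $\g$ acting locally finitely on the finitely generated module $M/J$ form a subalgebra. It contains $\p$ and $f_\alpha$, and hence $\mf q$. Since $\mf s_\alpha\subset\mf q$, the module $M/J$ is the largest locally $\mf q$-finite quotient of $M$. If $\lambda\notin\Lambda^+(\mf q)$, this quotient is zero and $J=M$. Otherwise it is $M^\g_{\mf q}(\lambda)$, see \cite[Chapter 9]{Hu}. In that case $J$ is generated by the singular vectors $f_\sigma^{\lambda(h_\sigma)+1}v$ for $\sigma\in\Sigma'\setminus\Sigma$, where $v$ is the highest weight vector of $M$. These vectors have weights $s_\sigma\cdot\lambda$, and they are nonzero because $f_\sigma\in\bar{\mf u}$.

In both cases $J=\sum_{\eta\in E}U(\bar{\mf u})V_\eta$ for $\mf l$-submodules $V_\eta\simeq\F_\eta$. The module $M$ is free over the domain $U(\bar{\mf u})$. So the weights of $J$ are exactly the $\mu-\sum_{\gamma\in\Delta^+_{\mf u}}m_\gamma\gamma$, where $m_\gamma\in\N_0$ and $\mu$ is a weight of some $\F_\eta$. The weights of $\F_\eta$ include $W_{\mf l}\eta$ and lie in its convex hull. The theorem now follows from \eqref{eq:J}.
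\end{proof}

\begin{example}
Let $\g=\mf{sl}(3)$ and let $\theta$ be the maximal root. Then $\Gamma_\theta$ is diagonalizable on $W^\g_{\mf b}(\lambda,\theta)$ if and only if $\lambda(h_\theta)\notin\N_0$ or $\lambda=0$.
\end{example}

By \cite{Ja}, $M^\g_\p(\lambda)$ is simple whenever $(\lambda+\rho)(h_\gamma)\notin\N$ for all $\gamma\in\Delta^+_{\mf u}$. Theorems \ref{thm:simple1} and \ref{thm:diag1} therefore give the generic behaviour expected in \cite{FK2}.

\begin{corollary}
Let $\lambda(h_\alpha)\notin\Z$ and $(\lambda+\rho)(h_\gamma)\notin\N$ for all $\gamma\in\Delta^+_{\mf u}$. Then $W^\g_\p(\lambda,\alpha)$ is simple and $\Gamma_\alpha$ is diagonalizable on it.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AL} H.~H. Andersen and N. Lauritzen, \emph{Twisted Verma modules}, Studies in Memory of Issai Schur, Progr. Math., vol. 210, Birkh\"auser, 2003, pp.~1--26.

\bibitem{AS} H.~H. Andersen and C. Stroppel, \emph{Twisting functors on $\mathcal O$}, Represent. Theory \textbf{7} (2003), 681--699.

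\bibitem{Ar} S.~M. Arkhipov, \emph{Algebraic construction of contragradient quasi-Verma modules in positive characteristic}, Adv. Stud. Pure Math. \textbf{40} (2004), 27--68.

\bibitem{CMW} S.-J. Cheng, V. Mazorchuk and W. Wang, \emph{Equivalence of blocks for the general linear Lie superalgebra}, arXiv:1301.1204.

\bibitem{De} V.~V. Deodhar, \emph{On a construction of representations and a problem of Enright}, Invent. Math. \textbf{57} (1980), 101--118.

\bibitem{DFO} Yu.~A. Drozd, V. Futorny and S. Ovsienko, \emph{Harish-Chandra subalgebras and Gelfand--Zetlin modules}, Finite-dimensional algebras and related topics, Kluwer, 1994, pp.~79--93.

\bibitem{Fe} S.~L. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. \textbf{322} (1990), 757--781.

\bibitem{FGR} V. Futorny, D. Grantcharov and L.~E. Ram\'irez, \emph{Classification of irreducible Gelfand--Tsetlin modules of $\mf{sl}(3)$}, arXiv:1812.07137.

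\bibitem{FK1} V. Futorny and L. K\v{r}i\v{z}ka, \emph{Geometric construction of Gelfand--Tsetlin modules over simple Lie algebras}, arXiv:1712.03700.

\bibitem{FK2} V. Futorny and L. K\v{r}i\v{z}ka, \emph{Twisting functors and Gelfand--Tsetlin modules over semisimple Lie algebras}, arXiv:1902.02269.

\bibitem{FK3} V. Futorny and L. K\v{r}i\v{z}ka, \emph{Positive energy representations of affine vertex algebras}, arXiv:2002.05586.

\bibitem{FMK} V. Futorny, O. Morales and L. K\v{r}i\v{z}ka, \emph{Admissible representations of simple affine vertex algebras}, J. Algebra \textbf{628} (2023), 22--70.

\bibitem{Hu} J.~E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math., vol. 94, Amer. Math. Soc., 2008.

\bibitem{Ja} J.~C. Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. \textbf{226} (1977), 53--65.

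\bibitem{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi, \emph{On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products}, arXiv:1806.07519.

\bibitem{Ko} T. Kobayashi, \emph{Restrictions of generalized Verma modules to symmetric pairs}, arXiv:1008.4544.

\bibitem{Ma} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000), 537--592.

\bibitem{PSZ} I. Penkov, V. Serganova and G. Zuckerman, \emph{On categories of admissible $(\mf g,\mathrm{sl}(2))$-modules}, arXiv:1604.04672.

\bibitem{So} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\bibitem{We} B. Webster, \emph{Gelfand--Tsetlin modules in the Coulomb context}, Ann. Represent. Theory \textbf{1} (2024), 393--437.

\end{thebibliography}

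\end{document}
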